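\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[title]{appendix}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\e}{\mathbf{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dx}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Zak phase of non-dilute chains of subwavelength resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A chain of sufficiently small subwavelength resonators, arranged in pairs, has Zak phase $0$ or $\pi$ according to which of its two spacings is shorter. Ammari, Davies, Hiltunen and Yu, who proved this, conjectured that the resonators need not be small. We prove their conjecture for resonators of any shape with the prescribed symmetries whose length along the chain is at most half the period. This includes every chain whose resonators lie in separate halves of the unit cell. We also show that the conjecture fails for every greater length. In the valid range, the two subwavelength bands meet only for equal spacings, at a conical point on the edge of the Brillouin zone. For the guided modes, these conclusions remain exact at small positive values of the contrast parameter, uniformly up to the transition.
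\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 35J05, 35B50, 35P15, 31B15.

\section{Introduction}

High-contrast inclusions, such as air bubbles in water, resonate at wavelengths far larger than their size. Periodic chains of them can therefore guide waves on very small scales, and topological invariants of the bands are used to decide where such a chain will trap energy. For one direction of periodicity the relevant invariant is the Zak phase \cite{zak}. The basic example is the Su--Schrieffer--Heeger chain \cite{SSH}, in which two spacings $d$ and $d'$ alternate and the phase jumps when $d$ passes through $d'$.

Ammari, Davies, Hiltunen and Yu \cite{ADHY} established this picture for resonators in $\R^3$. At leading order in the contrast parameter $\delta$, the two subwavelength bands are described by a $2\times2$ capacitance matrix $C^\alpha$, and they touch exactly where $C_{12}^\alpha=0$. In the \emph{dilute} regime, where the resonators are sufficiently small compared with their separation, it is proved in \cite[Lemma 3.10(ii)]{ADHY} that this happens only for $d=d'$, at the edge of the Brillouin zone. The main theorem of that work, \cite[Theorem 3.14]{ADHY}, then gives the Zak phase: it is $0$ for $d<d'$ and $\pi$ for $d>d'$. Without diluteness, a symmetry argument shows that exchanging $d$ and $d'$ changes the phase by $\pi$ if the phase is defined. That argument neither excludes further degeneracies nor says which chain is the non-trivial one. In \cite[Remark 3.15]{ADHY} it is conjectured that the dilute conclusions hold in general.

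Diluteness is still assumed in the account of this theorem in \cite[Theorem 4.20]{review}. Results for resonators of any size are available when the medium itself is one-dimensional, so that transfer matrices apply and only neighbouring resonators interact \cite{ABCF,ALLS,LZ}. For dimerized obstacles in a planar waveguide, band inversion is proved in \cite{QLXZ} for small $|d-d'|$, under non-degeneracy hypotheses that can be checked for small obstacles. In $\R^3$ the interactions have long range: the coupling between resonators $n$ cells apart decays only like $1/(n\log^2n)$ \cite{ABQU}. The maximum principle gives the sign of each coupling, and it has been used in this way for real capacitance matrices (see, for example, \cite{MZ}). However, $C_{12}^\alpha$ is an oscillatory sum of infinitely many couplings, and their signs do not rule out cancellation.

In this work we settle the conjecture. The deciding quantity is the length $\ell$ of a resonator in the direction of the chain, compared with the period $L=d+d'$. In Section~\ref{sec:chain} we assume only the two symmetries of \cite{ADHY} and $\ell\le L/2$. The latter is automatic if the two resonators lie in separate halves of the unit cell, as they do in the reflection argument of \cite{ADHY} and in the setting of \cite{ADH}. It also allows them to overlap in the axial direction. We show that $|C_{12}^\alpha|$ is comparable to the distance from the single degenerate point (Theorem~\ref{thm:deg}), and we compute the Zak phase of both bands of $C^\alpha$ (Theorem~\ref{thm:zak}). We then pass to the Helmholtz problem with $\delta>0$ (Theorem~\ref{thm:main}). The permitted range of $\delta$ does not shrink as $d\to d'$. The first band is treated on the whole Brillouin zone. The second ceases to be guided near the origin, and is treated outside a small neighbourhood of it.

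The proofs use no expansion in the size of the resonators. Inside the Brillouin zone, we write $C_{12}^\alpha$ as the pairing of a potential with a charge density. We confine their values to two mutually dual sectors of the complex plane, which forces $C_{12}^\alpha$ into a half-plane. At the edge of the zone, we reflect the equilibrium charge of each resonator in its own plane of symmetry and compare energies. Neither step requires a mirror plane for the whole crystal, which in general has none.

Finally, Section~\ref{sec:sharp} shows where the theory stops. For every $\ell\in(L/2,L)$ there is a shape for which the bands touch at some $d<d'$, and for which the Zak phase is $\pi$ at some other $d<d'$. We also show that the band gap theorem of \cite{ADHY}, unlike the theorem on the Zak phase, does not extend to all non-dilute chains with $\ell\le L/2$.

\section{Preliminaries}

Rescaling space multiplies $C^\alpha$ by a positive constant and does not change $\delta$, so from now on $L=1$. We write $x=(x_1,x')\in\R\times\R^2$, $\e=(1,0,0)$ and $Y=(-\frac12,\frac12)\times\R^2$. The Brillouin zone is $Y^*=\R/2\pi\Z$, and $|\alpha|$ denotes the distance from $\alpha$ to $2\pi\Z$. Inner products are conjugate-linear in the first argument.

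\subsection{Quasiperiodic functions and layer potentials}\label{sec:layer}

For $\alpha\in Y^*\setminus\{0\}$, let $H^\alpha$ consist of the functions $u\in H^1_{\rm loc}(\R^3)$ with $u(x+\e)=e^{\iu\alpha}u(x)$ and $u|_Y\in H^1(Y)$. Set
\[
E(u,v)=\int_Y\overline{\nabla u}\cdot\nabla v\dx x,\qquad E(u)=E(u,u).
\]
Any other period cell gives the same integral. A Fourier expansion in $x_1$ shows that
\begin{equation}\label{eq:poincare}
E(u)\ge|\alpha|^2\|u\|_{L^2(Y)}^2,\qquad u\in H^\alpha .
\end{equation}
If $u\in H^\alpha$ is harmonic for large $|x'|$, then $u\to0$ uniformly as $|x'|\to\infty$, by the mean value property. We will also use \emph{logarithmic cut-offs}: real functions $\chi_n\in C_c^\infty(\R^2)$ with $\chi_n=1$ for $|x'|\le n$ and $\|\nabla\chi_n\|_{L^2(\R^2)}\to0$.

Let $D\Subset Y$ be open with boundary of class $C^{1,s}$, $0<s<1$. Define
\[
G^\alpha(x)=\sum_{m\in\Z}\frac{e^{\iu m\alpha}}{4\pi|x-m\e|},\qquad
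\Sl^\alpha[\sigma](x)=\int_{\p D}G^\alpha(x-y)\sigma(y)\dx S(y).
\]
Our sign is opposite to that of \cite{ADHY}. We need the following standard facts, valid for $\alpha\neq0$ (see \cite{book} and \cite[Section 2.2]{ADHY}). The map $\Sl^\alpha:L^2(\p D)\to H^1(\p D)$ is invertible. Moreover $\Sl^\alpha[\sigma]\in H^\alpha$, and the jump relations give
\begin{equation}\label{eq:jump}
E(v,\Sl^\alpha[\sigma])=\int_{\p D}\overline v\,\sigma\dx S,\qquad v\in H^\alpha.
\end{equation}

\subsection{The Zak phase}

As in \cite{ADHY}, phases are computed in $L^2(D)$, where $D$ is the region occupied by the resonators in one cell. The point $\alpha=0$ needs care, because $G^\alpha$ is singular there. Let $0<\alpha_0<\pi$, and let $u^\alpha$, $\alpha\in[\alpha_0,2\pi-\alpha_0]$, be a smooth family of unit vectors in $L^2(D)$ whose end points are not orthogonal. We set
\begin{equation}\label{eq:phase}
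\varphi(\alpha_0)=\iu\int_{\alpha_0}^{2\pi-\alpha_0}\langle u^\alpha,\p_\alpha u^\alpha\rangle\dx\alpha+\arg\langle u^{\alpha_0},u^{2\pi-\alpha_0}\rangle\ \in\R/2\pi\Z .
\end{equation}
This is the geometric phase of an open path, closed by Pancharatnam's rule \cite{SB}. It does not change when $u^\alpha$ is multiplied by a smooth phase factor. If the family is defined on $(0,2\pi)$ and the lines $\C u^\alpha$ have a common limit at the two ends, its \emph{Zak phase} is $\varphi^z=\lim_{\alpha_0\to0}\varphi(\alpha_0)$. For a family that is continuous on $Y^*$, this is the usual integral $\iu\int_{Y^*}\langle u^\alpha,\p_\alpha u^\alpha\rangle\dx\alpha$.

\section{Non-dilute chains of resonator dimers}\label{sec:chain}

\subsection{Problem description}

Let $B\subset\R^3$ be a bounded connected open set with $C^{1,s}$ boundary, invariant under $x_1\mapsto-x_1$. Its projection onto the $x_1$-axis is an interval $(-\ell/2,\ell/2)$, and we call $\ell$ the \emph{length} of $B$. For $d>0$, put
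\[
D_1=-B-\tfrac d2\e,\qquad D_2=B+\tfrac d2\e,\qquad D=D_1\cup D_2,\qquad d'=1-d .
\]
We call $d$ \emph{admissible} if $\overline{D_1}\cap\overline{D_2}=\emptyset$ and $D\Subset Y$. The second condition means $\ell<d'$. The admissible values form an open set.

Thus $D=-D$, and $D_1$, $D_2$ are invariant under the reflections $R_1$, $R_2$ in the planes $x_1=-d/2$ and $x_1=d/2$, respectively. These are exactly the symmetry assumptions of \cite{ADHY}. Throughout, $\I$ denotes an arbitrary compact set of admissible values of $d$.

For $0<\delta<1$, a Bloch eigenmode with frequency $\omega\geq0$ is a non-zero $u\in H^\alpha$ satisfying
\begin{equation}\label{eq:helm}
\Delta u+\omega^2u=0\ \text{ in }\R^3\setminus(\p D+\Z\e),\qquad
u|_+=u|_-,\quad\delta\,\p_\nu u|_+=\p_\nu u|_-\ \text{ on }\p D .
\end{equation}
Equivalently, $u$ lies in the kernel of the Hermitian form
\begin{equation}\label{eq:Q}
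Q_\omega(u)=\delta\int_Y\big(|\nabla u|^2-\omega^2|u|^2\big)+(1-\delta)\int_D\big(|\nabla u|^2-\omega^2|u|^2\big).
\end{equation}
This is a self-adjoint eigenvalue problem for $\omega^2$. For $\omega<|\alpha|$, the form is coercive up to a compact term, by \eqref{eq:poincare}. The spectrum in this range therefore consists of isolated eigenfrequencies $\omega_1^\alpha\le\omega_2^\alpha\le\dots$, repeated according to multiplicity. We call these frequencies, and their modes $u_j^\alpha$, \emph{guided}.

\subsection{Quasiperiodic capacitance matrix}

For $\alpha\ne0$, let $V_j^\alpha$ minimize $E$ among the functions in $H^\alpha$ that equal $1$ on $D_j$ and $0$ on the other resonator. The capacitance matrix is $C_{ij}^\alpha=E(V_i^\alpha,V_j^\alpha)$. Hence, for $v\in\C^2$,
\begin{equation}\label{eq:var}
v^*C^\alpha v=\min\{E(u):u\in H^\alpha,\ u=v_j\text{ on }D_j\}\ \ge\ |\alpha|^2|D_1|\,|v|^2 .
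\end{equation}
The matrix is Hermitian, satisfies $C^{-\alpha}=\overline{C^\alpha}$, and is smooth in $(\alpha,d)$ (see Appendix~\ref{app:red}). The map
\[
\Theta u(x)=\overline{u(-x)}
\]
preserves $H^\alpha$ and exchanges $V_1^\alpha$ and $V_2^\alpha$, so $C_{11}^\alpha=C_{22}^\alpha$, as in \cite[Lemma 3.1]{ADHY}. The eigenvalues of $C^\alpha$ are therefore
\[
\lambda_1^\alpha=C_{11}^\alpha-|C_{12}^\alpha|,\qquad\lambda_2^\alpha=C_{11}^\alpha+|C_{12}^\alpha| .
\]

We study $C_{12}^\alpha$ near the origin of $Y^*$, in the interior, and at the edge. At the origin itself, the relation $C_{12}^0=-C_{11}^0<0$ is obtained without diluteness in \cite[Appendix B]{ADHY}. We use the following limiting version.

\begin{lem}\label{lem:origin}
As $\alpha\to0$, uniformly for $d\in\I$, the quantity $\gamma(\alpha):=E(V_1^\alpha+V_2^\alpha)$ tends to zero, $C_{11}^\alpha$ stays between two positive constants, and $C_{12}^\alpha/C_{11}^\alpha\to-1$.
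\end{lem}

\begin{proof}
Choose a smooth real function $h$ with $h(t+1)=h(t)+1$ and $h(x_1)=0$ on $D$ for all $d\in\I$. For large $n$, the function $e^{\iu\alpha h(x_1)}\chi_n(x')$ equals $1$ on $D$, so
\begin{equation}\label{eq:cutoff}
\gamma(\alpha)\le E(e^{\iu\alpha h}\chi_n)=\|\nabla\chi_n\|_{L^2}^2+\alpha^2\|h'\|_{L^2(0,1)}^2\|\chi_n\|_{L^2}^2 .
\end{equation}
Letting $\alpha\to0$ and then $n\to\infty$ proves the first claim. A cut-off around $D_1$ bounds $C_{11}^\alpha$ from above. Since $V_1^\alpha$ is $1$ on $D_1$ and $0$ on $D_2$, Poincar\'e's inequality on a bounded cylinder in $Y$ containing $D$ bounds it from below. Finally,
$|C_{11}^\alpha+C_{12}^\alpha|=|E(V_1^\alpha,V_1^\alpha+V_2^\alpha)|\le(C_{11}^\alpha\gamma(\alpha))^{1/2}$.
\end{proof}

\begin{lem}\label{lem:half}
Let $d$ be admissible and $0<\alpha<\pi$.
\begin{itemize}
\item[(i)] If $d+\ell/2\le1/2$, then $\Re C_{12}^\alpha<0$.
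\item[(ii)] If $d\ge\ell/2$, then $\Re(e^{\iu\alpha/2}C_{12}^\alpha)<0$. If $d>\ell/2$, there is $c>0$, independent of $\alpha$, such that
\[
\Re(e^{\iu\alpha/2}C_{12}^\alpha)\le-c\cos(\alpha/2)\,C_{11}^\alpha .
\]
\end{itemize}
\end{lem}

\begin{lem}\label{lem:edge}
Let $\ell\le1/2$ and let $d$ be admissible. Then $C_{12}^\pi$ is negative if $d<d'$, zero if $d=d'$, and positive if $d>d'$. If $\ell<1/2$, there is $c>0$ such that $|C_{12}^\pi|\ge c|d-d'|$ for $d$ near $1/2$.
\end{lem}

These two lemmas are the core of the paper. They are proved in Appendices~\ref{app:half} and~\ref{app:edge}. Observe that when $\ell\le1/2$, every admissible $d$ satisfies at least one of the hypotheses of Lemma~\ref{lem:half}.

\begin{thm}\label{thm:deg}
Let $\ell\le1/2$. There are constants $c_1,c_2>0$, depending on $B$ and $\I$, such that
\[
c_1\big(|\alpha-\pi|+|d-d'|\big)\le|C_{12}^\alpha|\le c_2\big(|\alpha-\pi|+|d-d'|\big),\qquad0<\alpha<2\pi,\ d\in\I .
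\]
In particular, $C_{12}^\alpha=0$ if and only if $\alpha=\pi$ and $d=d'$.
\end{thm}

\begin{proof}
Lemmas~\ref{lem:half} and~\ref{lem:edge}, with $C^{2\pi-\alpha}=\overline{C^\alpha}$, identify the zeros. By Lemma~\ref{lem:origin} and compactness, it remains to prove the bounds near $(\alpha,d)=(\pi,\frac12)$ when $d=\frac12$ is admissible. In that case $\ell<\frac12$.

The smooth function $F(\alpha,d)=e^{\iu\alpha/2}C_{12}^\alpha$ vanishes at this point. There, $\p_dF$ is purely imaginary and non-zero by Lemma~\ref{lem:edge}, while $\Re\p_\alpha F>0$ by Lemma~\ref{lem:half}(ii). The differential of $F:\R^2\to\C$ is thus invertible, and both bounds follow.
\end{proof}

\subsection{Band structure and Zak phase}

At leading order in $\delta$, the Bloch eigenmodes are constant on each resonator, with values given by the eigenvectors of $C^\alpha$. We first compute the Zak phase of these piecewise constant functions.

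\begin{thm}\label{thm:zak}
Let $\ell\le1/2$, and let $d\ne d'$ be admissible. Then both eigenvalues of $C^\alpha$ are simple, their eigenspaces extend continuously to $\alpha=0$, and their Zak phases are
\begin{equation}\label{eq:value}
\varphi_j^z=\begin{cases}0,&d<d',\\ \pi,&d>d',\end{cases}\qquad j=1,2 .
\end{equation}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:deg} and Lemma~\ref{lem:origin}, we can write $-C_{12}^\alpha=|C_{12}^\alpha|e^{\iu\vartheta(\alpha)}$, with $\vartheta$ smooth on $(0,2\pi)$ and $\vartheta(0^+)=0$. Then $\vartheta(\pi)\in\pi\Z$, and conjugation symmetry gives $\vartheta(2\pi-\alpha)=2\vartheta(\pi)-\vartheta(\alpha)$. Unit eigenvectors for $\lambda_1^\alpha$ and $\lambda_2^\alpha$ are
\begin{equation}\label{eq:evec}
\mathbf v_1(\vartheta)=\frac1{\sqrt2}\begin{pmatrix}e^{\iu\vartheta/2}\\e^{-\iu\vartheta/2}\end{pmatrix},\qquad
\mathbf v_2(\vartheta)=\frac{\iu}{\sqrt2}\begin{pmatrix}e^{\iu\vartheta/2}\\-e^{-\iu\vartheta/2}\end{pmatrix}.
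\end{equation}
At both ends of $(0,2\pi)$, their spans tend to those of $(1,1)$ and $(1,-1)$, respectively. For these vectors the integrand in \eqref{eq:phase} vanishes, and the inner product of the end points is
\begin{equation}\label{eq:overlap}
\cos\big(\vartheta(\pi)-\vartheta(\alpha_0)\big)=\cos\vartheta(\pi)\cos\vartheta(\alpha_0).
\end{equation}
Here $\cos\vartheta(\alpha_0)\to1$ as $\alpha_0\to0$, and $\cos\vartheta(\pi)=\operatorname{sgn}(d'-d)$ by Lemma~\ref{lem:edge}.
\end{proof}

\begin{rmk}
Lemma~\ref{lem:half} gives $|\vartheta(\alpha)+k\alpha/2|<\pi/2$ on $(0,\pi)$, with $k=0$ or $k=1$. Hence $\vartheta(\pi)\in\{0,-\pi\}$, and the winding number of $C_{12}^\alpha$ is exactly $0$ for $d<d'$ and $-1$ for $d>d'$. In the dilute case this is deduced from the sign of $\Im C_{12}^\alpha$ \cite[Lemma 3.10(i)]{ADHY}. We neither use nor claim that sign property here.
\end{rmk}

Two more lemmas are needed to pass to $\delta>0$. Neither requires a bound on $\ell$. The first is a Schur complement reduction, proved in Appendix~\ref{app:red}. It refines the approximation results \cite[Theorems 3.4 and 3.5]{ADHY} by keeping track of symmetries and derivatives.

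\begin{lem}\label{lem:red}
Fix $\alpha_0\in(0,\pi)$ and $\Lambda>0$. For small $\delta$, and for $|\alpha|\ge\alpha_0$, $d\in\I$ and $0\le\lambda\le\Lambda$, there is a Hermitian $2\times2$ matrix $M=M(\alpha,d,\lambda,\delta)$ with $M_{11}=M_{22}$ and the following properties.
\begin{itemize}
\item[(i)] The map sending $u$ to the vector $v$ of its means over $D_1$ and $D_2$ is an isomorphism from the solutions of \eqref{eq:helm} with $\omega^2=\delta\lambda$ onto $\ker M$. Moreover, $\|u-v_j\|_{L^2(D_j)}=O(\sqrt\delta)|v|$.
\item[(ii)] $M=C^\alpha-\lambda|D_1|\,\mathrm{Id}+O(\sqrt\delta)$ uniformly, and the same estimate holds for the first derivatives in $\alpha$, $d$ and $\lambda$.
\item[(iii)] If $\alpha=\pi$, then $M$ is real. If also $d=d'$, then $M_{12}=0$.
\end{itemize}
\end{lem}

The second lemma controls the first band near the origin, where this reduction is not uniform.

\begin{lem}\label{lem:first}
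There is $\alpha_1>0$ such that, for $0<|\alpha|\le\alpha_1$, $d\in\I$ and every $\delta\in(0,1)$, the guided frequency $\omega_1^\alpha$ exists and is simple. Its mode can be normalized in $L^2(D)$, and its distance in $L^2(D)$ from the constants then tends to zero as $\alpha\to0$, uniformly in $d$ and $\delta$.
\end{lem}

\begin{proof}
Take $\alpha\in[-\frac\pi2,\frac\pi2]\setminus\{0\}$ and $f_n=e^{\iu\alpha x_1}\chi_n(x')$. For large $n$, we have $Q_{|\alpha|}(f_n)=\delta\|\nabla\chi_n\|_{L^2}^2\to0$. If $Q_{|\alpha|}$ were non-negative, the Cauchy--Schwarz inequality would give $Q_{|\alpha|}(\phi,f_n)\to0$ for all $\phi\in C_c^\infty(Y)$. But for large $n$,
\[
Q_{|\alpha|}(\phi,f_n)=(1-\delta)\,\iu\alpha\int_{\p D}\overline\phi\,\nu_1e^{\iu\alpha x_1}\dx S,
\]
which is non-zero for suitable $\phi$. So $Q_{|\alpha|}$ takes negative values, and $\omega_1^\alpha<|\alpha|$ exists.

The Rayleigh quotient of $V_1^\alpha+V_2^\alpha$ gives $(\omega_1^\alpha)^2\le\delta\gamma(\alpha)/|D|$. Let $u$ be a corresponding mode and put $w=e^{-\iu\alpha x_1}u$. We have $(\alpha+2\pi n)^2-\alpha^2\ge\frac12(2\pi n)^2$ for $n\in\Z$. Together with $Q_{\omega_1^\alpha}(u)=0$, this yields
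\begin{equation}\label{eq:nearconst}
\frac12\int_Y|\nabla w|^2\le\int_Y\big(|\nabla u|^2-\alpha^2|u|^2\big)\le\frac{(\omega_1^\alpha)^2}{\delta}\|u\|_{L^2(D)}^2\le\frac{\gamma(\alpha)}{|D|}\|u\|_{L^2(D)}^2 .
\end{equation}
In particular $u|_D\ne0$. By Poincar\'e's inequality on a bounded cylinder containing $D$, the distance in $L^2(D)$ from $u$ to the constants is $O(\gamma(\alpha)^{1/2}+|\alpha|)\|u\|_{L^2(D)}$. For small $\alpha$, no mode at this frequency can therefore have mean zero on $D$, so the frequency is simple.
\end{proof}

We can now state the non-dilute version of \cite[Proposition 3.13 and Theorem 3.14]{ADHY} for the Helmholtz problem. The set $\I$ may contain a neighbourhood of the transition value $d=1/2$.

\begin{thm}\label{thm:main}
Let $\ell\le1/2$. For every sufficiently small $\alpha_0>0$ there is $\delta_0=\delta_0(B,\I,\alpha_0)>0$ such that the following hold for all $0<\delta<\delta_0$ and all $d\in\I$.
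\begin{itemize}
\item[(i)] For $|\alpha|\ge\alpha_0$, the guided frequencies $\omega_1^\alpha$ and $\omega_2^\alpha$ exist and lie strictly below the rest of the spectrum. Uniformly in $\alpha$ and $d$,
\[
(\omega_j^\alpha)^2=\frac{\delta\lambda_j^\alpha}{|D_1|}+O(\delta^{3/2}),\qquad
(\omega_2^\alpha)^2-(\omega_1^\alpha)^2=\frac{2\delta|C_{12}^\alpha|}{|D_1|}\big(1+O(\sqrt\delta)\big).
\]
In particular, they coincide if and only if $\alpha=\pi$ and $d=d'$.
\item[(ii)] If $d<d'$, then $u_1^\pi$ is even and $u_2^\pi$ is odd under $x\mapsto-x$. If $d>d'$, the parities are exchanged.
\item[(iii)] If $d\ne d'$, the phases $\varphi_j(\alpha_0)$ of the modes $u_j^\alpha$, $j=1,2$, take exactly the values in \eqref{eq:value}.
\item[(iv)] If $d\ne d'$, the first band is guided and simple for every $\alpha\ne0$, and its Zak phase over the whole of $Y^*$ is given by \eqref{eq:value}.
\end{itemize}
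\end{thm}

\begin{proof}
If $\frac12\in\I$, enlarge $\I$ to contain a neighbourhood of $\frac12$. By Lemmas~\ref{lem:origin} and~\ref{lem:first}, we may take $\alpha_0\le\alpha_1$ so small that, for $0<|\alpha|\le\alpha_0$ and $d\in\I$, we have $-\Re C_{12}^\alpha\ge\frac12|C_{12}^\alpha|$ and the normalized mode $u_1^\alpha$ is within distance $\frac12$ of the constants. Apply Lemma~\ref{lem:red} with $\Lambda>1+\sup\lambda_2^\alpha/|D_1|$.

(i) The difference $M_{12}-C_{12}^\alpha$ is $O(\sqrt\delta)$, together with its first derivatives. If $\frac12\in\I$, it vanishes at $(\alpha,d)=(\pi,\frac12)$ for every $\lambda$. In either case it is $O(\sqrt\delta)(|\alpha-\pi|+|d-d'|)$. Theorem~\ref{thm:deg} turns this into the relative estimate
\begin{equation}\label{eq:relative}
|M_{12}-C_{12}^\alpha|=O(\sqrt\delta)\,|C_{12}^\alpha| .
\end{equation}
The eigenvalues $M_{11}\mp|M_{12}|$ of $M$ are Lipschitz in $\lambda$, with slope $-|D_1|+O(\sqrt\delta)$. They are positive at $\lambda=0$, by \eqref{eq:var}, and negative at $\lambda=\Lambda$. Each therefore has exactly one zero in $[0,\Lambda]$, namely $\mu_j=\lambda_j^\alpha/|D_1|+O(\sqrt\delta)$. For $\delta\Lambda<\alpha_0^2$, it follows that the spectrum in $[0,\delta\Lambda]$ consists of $(\omega_j^\alpha)^2=\delta\mu_j$, $j=1,2$, counted with multiplicity. At $\lambda=\mu_1$, the larger eigenvalue of $M$ equals $2|M_{12}|$. The estimate for its slope and \eqref{eq:relative} then give the formula for $\delta(\mu_2-\mu_1)$.

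(ii) Let $d\ne d'$. The vector of means of $u_j^\alpha$ is a non-zero multiple of $((-1)^jM_{12}/|M_{12}|,1)$, with $M$ evaluated at $\mu_j$. At $\alpha=\pi$, the problem is invariant under $x\mapsto-x$, so each simple mode is even or odd. There $M_{12}$ is real, and it has the sign of $d-d'$ by \eqref{eq:relative} and Lemma~\ref{lem:edge}. This determines the parities.

(iii) The eigenvalues are simple and isolated, and the forms depend smoothly on $\alpha$ (Appendix~\ref{app:red}). So the modes can be chosen smooth in $\alpha$ and normalized in $L^2(D)$. Since $\Theta$ preserves $Q_\omega$, we have $\Theta u_j^\alpha=e^{\iu\beta(\alpha)}u_j^\alpha$ with $\beta$ smooth and real. After multiplying by $e^{\iu\beta/2}$, we may assume that $\Theta u_j^\alpha=u_j^\alpha$.

Inner products of $\Theta$-invariant functions in $L^2(D)$ are real. By normalization, $\langle u_j^\alpha,\p_\alpha u_j^\alpha\rangle$ is also purely imaginary, so it vanishes. Thus $\varphi_j(\alpha_0)$ is $0$ or $\pi$, according to the sign of the real number $\langle u_j^{\alpha_0},u_j^{2\pi-\alpha_0}\rangle$.

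The means of $u_j^\alpha$ satisfy $v_1=\overline{v_2}$. By \eqref{eq:relative} and \eqref{eq:evec}, we can write $v=r\,\mathbf v_j(\vartheta_j)$, where $\vartheta_j=\vartheta+O(\sqrt\delta)$ is continuous in $\alpha$ and $r$ is real and continuous. Lemma~\ref{lem:red}(i) gives $|D_1|r^2=1+O(\sqrt\delta)$, so $r$ has constant sign. From \eqref{eq:overlap} we obtain
\[
\langle u_j^{\alpha_0},u_j^{2\pi-\alpha_0}\rangle=\operatorname{sgn}(d'-d)\cos\vartheta(\alpha_0)+O(\sqrt\delta),
\]
uniformly in $d$. Since $\cos\vartheta(\alpha_0)\ge\frac12$, this proves (iii).

(iv) By Lemma~\ref{lem:first}, the $\Theta$-invariant family $u_1^\alpha$ extends smoothly to $(0,2\pi)$, and its span tends to the constants at both ends. For $0<\alpha\le\alpha_0$, the real number $\langle u_1^\alpha,u_1^{2\pi-\alpha}\rangle$ has modulus at least $\frac34-\frac14$. Its sign is therefore constant, and $\varphi_1(\alpha)=\varphi_1(\alpha_0)$.
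\end{proof}

\begin{rmk}
Part (iv) has no analogue for the second guided band. As in \eqref{eq:nearconst}, any $u$ with $Q_{|\alpha|}(u)\le0$ satisfies $\int_Y|\nabla w|^2\le2\alpha^2\delta^{-1}\|u\|_{L^2(D)}^2$. When $\alpha^2/\delta$ is small, it follows that there is only one guided mode. This is why (iii) closes the path across a neighbourhood of the origin. We make no claim about radiating resonances in that neighbourhood.
\end{rmk}

\section{Limits of the non-dilute theory}\label{sec:sharp}

\subsection{Resonators longer than half the period}

The bound $\ell\le1/2$ cannot be improved. Longer resonators can nearly touch across the wall of the unit cell even though $d<d'$.

\begin{thm}\label{thm:sharp}
Let $\frac12<\ell<1$ and $d_*=1-\ell$. There is a simply connected shape $B$ of length $\ell$ for which every $d\in[d_*/2,d_*)$ is admissible, satisfies $d<d'$, and the following hold.
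\begin{itemize}
\item[(i)] For $d$ close to $d_*$, the coefficient $C_{12}^\alpha$ never vanishes and both bands of $C^\alpha$ have Zak phase $\pi$.
\item[(ii)] For some $d\in[d_*/2,d_*)$, we have $C_{12}^\pi=0$.
\end{itemize}
\end{thm}

\begin{proof}
Let $B$ be the open $\rho$-neighbourhood of the arc $\{(r\cos t,r\sin t,0):0\le t\le\pi\}$, where $r=\ell/2-\rho$ and $\rho$ is small. It is simply connected, has $C^{1,1}$ boundary and the required symmetry, and has length $\ell$. The central arcs of $D_1$ and $D_2$ lie in the half-spaces $x_2\le0$ and $x_2\ge0$. They can meet only at their end points, and this requires $d=0$ or $d=2r$. Since $d_*<\frac12<\ell$, compactness allows us to fix $\rho$ so that $\overline{D_1}\cap\overline{D_2}=\emptyset$ for all $d\in[d_*/2,d_*]$.

The sets $D_2$ and $D_1+\e$ contain balls of radius $\rho$, centred on the $x_1$-axis, at distance $d_*-d$ from each other. We have $V_1^\alpha=0$ on the first ball and $|V_1^\alpha|=1$ on the second. Integrating along the axial segments between them gives, uniformly in $\alpha$,
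\[
C_{11}^\alpha\ge\int_{|x'|<\rho}\frac{\dx x'}{d_*-d+2|x'|^2/\rho}\longrightarrow\infty\qquad\text{as }d\uparrow d_* .
\]
At $d=d_*$, the compact set $\overline{D_2}\cup(\overline{D_1}+\e)$ is disjoint from its translates by $m\e$, $m\ne0$. Choose $\chi\in C_c^\infty(\R^3)$ equal to $1$ near this set, whose support has the same property. For $d$ near $d_*$, the function $\sum_me^{\iu m\alpha}\chi(x-m\e)$ equals $e^{-\iu\alpha}$ on $D_1$ and $1$ on $D_2$. Its energy $c_0$ does not depend on $\alpha$ or $d$. By \eqref{eq:var},
\[
|e^{-\iu\alpha}C_{11}^\alpha+C_{12}^\alpha|=|E(V_1^\alpha,e^{-\iu\alpha}V_1^\alpha+V_2^\alpha)|\le(c_0C_{11}^\alpha)^{1/2}.
\]
Hence $C_{12}^\alpha=-e^{-\iu\alpha}C_{11}^\alpha(1+o(1))$ uniformly as $d\uparrow d_*$. In particular, $C_{12}^\alpha\ne0$ and $C_{12}^\pi>0$, and (i) follows from \eqref{eq:overlap}.

At $d=d_*/2$, Lemma~\ref{lem:half}(i) applies and gives $C_{12}^\pi\le0$ in the limit $\alpha\to\pi$. Continuity in $d$ proves (ii).
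\end{proof}

For a fixed $d$ as in (i), the proof of Theorem~\ref{thm:main}(iii) and (iv) applies with $\cos\vartheta(\pi)=-1$. The guided modes therefore also have phase $\pi$ for small $\delta$, although $d<d'$.

\subsection{Overlapping bands}

Theorem~\ref{thm:deg} separates the two bands at each $\alpha$, which is what the Zak phase requires. For dilute chains with $d\neq d'$, \cite[Theorem 3.11]{ADHY} also separates their ranges over $|\alpha|>\alpha_0$. This stronger property can fail outside the dilute regime, even for spheres.

\begin{prop}
Fix $0<r<\frac14$ and $0<d<1-2r$, and let $B$ be the ball of radius $r$ centred at $(0,b,0)$. There is $\alpha_2>0$ such that, for all large $b$, we have $\lambda_2^\alpha<\lambda_1^\pi$ whenever $0<|\alpha|\le\alpha_2$.
\end{prop}

\begin{proof}
By \eqref{eq:var}, $\lambda_1^\pi\ge\pi^2|B|$ and $\lambda_2^\alpha\le2C_{11}^\alpha$. Choose $n>r$, and then $\alpha_2$, so that the energy in \eqref{eq:cutoff} is less than $\pi^2|B|/2$ for $|\alpha|\le\alpha_2$. Translate $\chi_n$ so that it is centred at $(-b,0)$. For large $b$, the resulting test function equals $1$ on $D_1$ and $0$ on $D_2$. Hence $C_{11}^\alpha<\pi^2|B|/2$.
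\end{proof}

\section{Concluding remarks}

For resonators no longer than half the period, the order of the two spacings determines the Zak phase and the band inversion of the chain, whatever the shape and however narrow the gaps between resonators. The only degeneracy is a conical point at $d=d'$, and it stays exactly there for small $\delta>0$. For each greater length, the spacings no longer determine the phase. The threshold $\delta_0$ obtained here depends on the geometry, and we have not addressed moderate contrasts or the edge modes of finite chains.

\begin{appendices}

\section{Proof of Lemma~\ref{lem:half}}\label{app:half}

Let $A=\bigcup_{m\in\Z}(D_1+m\e)$. We start with a geometric observation, which is used to make inequalities strict.

\begin{lem}\label{lem:geo}
Let $\Sigma=\{s_1<x_1<s_2\}$ be a slab of finite width containing $D_2$, and let $\Omega$ be the unbounded component of $\Sigma\setminus\overline A$. Then $D_2\subset\Omega$. Consequently, a function in $H^\alpha$ that equals a non-zero constant on $D_2$ cannot be harmonic in $\Omega$.
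\end{lem}

\begin{proof}
Since $D_2=-D_1$, the maximum $\rho$ of $|x'|$ is the same on $\overline A$ and on $\overline{D_2}$. Take $z\in\overline{D_2}$ with $|z'|=\rho$. A small ball around $z$ misses $\overline A$. Its intersection with $\Sigma$ is convex and meets both $D_2$ and $\Sigma\cap\{|x'|>\rho\}\subset\Omega$. As $D_2$ is connected, $D_2\subset\Omega$. A harmonic function on $\Omega$ that is constant on $D_2$ is then constant on $\Omega$, and it is square integrable only if it is zero.
\end{proof}

Put $k=0$ in case (i) of Lemma~\ref{lem:half} and $k=1$ in case (ii). For the rest of this appendix, translate the coordinates so that the symmetry plane of $D_1$ is $x_1=-k/2$. In both cases, the hypothesis on $d$ says that
\[
D_2\subset\Sigma:=\{|x_1|<\tfrac12\}.
\]
The set $A$ is invariant under the reflection $R$ in the plane $\Pi=\{x_1=0\}$. Fix $0<\alpha<\pi$ and define
\[
\kappa=\cos(\alpha/2),\qquad H_A=\{v\in H^\alpha:v=0\text{ on }A\},\qquad
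\K=\{z\in\C:\Re(e^{\pm\iu\alpha/2}z)\ge0\}.
\]
Thus $\K$ is the sector $|\arg z|\le(\pi-\alpha)/2$, which is dual to the sector $|\arg z|\le\alpha/2$.

\subsection{A sector for the potential}

The next proof adapts the classical device of replacing a function by its modulus \cite{BD}.

\begin{lem}\label{lem:sector}
Let $q\in\{0,1\}$, and let $f\in L^2(\Sigma)$ take values in $\K$. Let $u\in H^\alpha$ be the solution of
\[
u=qe^{-\iu k\alpha/2}\ \text{ on }D_1,\qquad E(v,u)=\int_\Sigma\overline vf\quad\text{for all }v\in H_A .
\]
Then $\Re u\ge0$ on $\Pi$. If $f=0$, then $u=w_+e^{\iu\alpha/2}+w_-e^{-\iu\alpha/2}$ in $\Sigma$, with $w_\pm\ge0$.
\end{lem}

\begin{proof}
On the copy of $D_1$ centred at $x_1=c$, we have $u=qe^{\iu\alpha c}$. The map $u\mapsto\overline u\circ R$ preserves both $H^\alpha$ and these values. We may thus replace $u$ and $f$ by $\frac12(u+\overline u\circ R)$ and $\frac12(f+\overline f\circ R)$. This does not change $\Re u$ on $\Pi$, and it does not change $u$ at all if $f=0$. So assume that $u\circ R=\overline u$ and $f\circ R=\overline f$.

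Let $\Sigma_+=\{0<x_1<\frac12\}$, and let $E_+$ be the Dirichlet integral over $\Sigma_+$. Restriction identifies the functions $v\in H^\alpha$ satisfying $v\circ R=\overline v$ with the functions in $H^1(\Sigma_+)$ whose traces lie in $\R$ on $x_1=0$ and in $e^{\iu\alpha/2}\R$ on $x_1=\frac12$. Among those with the prescribed values on $A$, the function $u$ is the unique minimizer of
\[
J(v)=E_+(v)-2\Re\int_{\Sigma_+}\overline fv .
\]

Let $N\subset H^1(\Sigma_+)$ be the closed subspace of functions vanishing on $A$ and on both boundary planes. The form $E_+$ is coercive on $N$. For $v\in H^1(\Sigma_+)$, let $Pv$ be the element of $v+N$ that is $E_+$-orthogonal to $N$. The operator $P$ is linear, commutes with conjugation and does not increase $E_+$. If $v\ge0$, the negative part of $Pv$ lies in $N$, and so it vanishes by orthogonality. Thus $P$ preserves positivity.

Write $Pu=a+e^{\iu\alpha/2}b$ with $a$, $b$ real. Then $Pa=a$ and $Pb=b$. Also, $b=0$ on $x_1=0$ and $a=0$ on $x_1=\frac12$. Only one copy of $D_1$ meets $\Sigma_+$, and on it $(a,b)$ equals $(q,0)$ or $(0,q)$. Set
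\[
a^*=P|a|\ge|a|,\qquad b^*=P|b|\ge|b|,\qquad u^*=u-Pu+a^*+e^{\iu\alpha/2}b^* .
\]
Then $u^*$ satisfies the same constraints as $u$. Since $|a|+|b|-|a+b|\in N$, we have $a^*+b^*=P|a+b|$. Now
\[
E_+(u)=E_+(u-Pu)+(1-\kappa)\big(E_+(a)+E_+(b)\big)+\kappa E_+(a+b),
\]
and the same formula gives $E_+(u^*)$ when $a$, $b$ are replaced by $a^*$, $b^*$. No term increases under this replacement. Moreover,
\[
\Re\big(\overline f(u^*-u)\big)=(a^*-a)\Re f+(b^*-b)\Re(e^{-\iu\alpha/2}f)\ge0 .
\]
Hence $J(u^*)\le J(u)$. It follows that $u^*=u$, so $a,b\ge0$. On $\Pi$, we get $u=a\ge0$. If $f=0$, then $u=Pu$ takes values in the sector $0\le\arg z\le\alpha/2$ on $\Sigma_+$, and reflection gives the last claim.
\end{proof}

Let $W=w_+e^{\iu\alpha/2}+w_-e^{-\iu\alpha/2}$ be the solution for $q=1$ and $f=0$. It is the potential of the chain $A$ alone. Let $\Omega$ be as in Lemma~\ref{lem:geo}.

\begin{lem}\label{lem:w}
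There is a continuous function $w_0>0$ on $\Omega$, independent of $\alpha\in(0,\pi)$, such that $w_\pm\ge w_0$ on $\Omega$.
\end{lem}

\begin{proof}
For each sign, there is a copy of $D_1$ meeting $\Sigma$ on which $w_\pm\ge\frac12$. Indeed, the value is $1/(2\kappa)$ if $k=0$ and $1$ if $k=1$. Following a transverse ray from a point of this copy in $\Sigma$, we find a point $y\in\Sigma\cap\p\Omega$ on its boundary. Choose $\psi\in C_c^\infty(\Sigma)$, vanishing on the other copies, with $0\le\psi\le\frac12=\psi(y)$.

Define $N$ and $P$ as above, but on $\Sigma$. The function $P\psi-w_\pm$ is orthogonal to $N$, and its positive part lies in $N$. Therefore $0\le P\psi\le w_\pm$. The function $P\psi$ is harmonic in $\Omega$ and continuous at the regular boundary point $y$, where it equals $\frac12$. So it is positive in $\Omega$. Let $w_0$ be the minimum of the two functions obtained in this way.
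\end{proof}

\subsection{A sector for the charge}

We impose the value $1$ on $D_2$ by penalization. For $t\ge0$, let $U_t\in H_A$ minimize $E(U)+t\int_{D_2}|1-U|^2$. Then
\begin{equation}\label{eq:Ut}
E(v,U_t)=\int_\Sigma\overline vf_t\quad\text{for all }v\in H_A,\qquad f_t:=t(1-U_t)\mathbf 1_{D_2}.
\end{equation}
By elliptic regularity, $U_t$ is continuous on $\R^3$, and it tends to zero as $|x'|\to\infty$. The map $t\mapsto U_t$ is continuous into $H_A$. Since $\overline{D_2}\cap\overline A=\emptyset$, interior $H^2$ estimates make it continuous into $C(\overline{D_2})$.

\begin{lem}\label{lem:charge}
For every $t\ge0$, the function $1-U_t$ takes values in $\K$ on $\overline{D_2}$.
\end{lem}

\begin{proof}
The set of $t$ with this property is closed, and it contains $0$ because $U_0=0$. We show that for each such $t$, the values lie in the interior of $\K$. The set is then also open, so it is all of $[0,\infty)$.

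For such a $t$, Lemma~\ref{lem:sector} gives $\Re U_t\ge0$ on $\Pi$. Consider $g=\Re(e^{-\iu\alpha/2}U_t)$. This function vanishes on $\overline A$, and outside $\overline A$ it satisfies
\[
-\Delta g=t\sum_{m\in\Z}(c_m-g)\mathbf 1_{D_2+m\e},\qquad c_m=\cos\big((m-\tfrac12)\alpha\big).
\]
We apply the maximum principle on a slab across which the Bloch phase makes about one full turn. Put
\[
n=\lfloor\pi/\alpha\rfloor\ge1,\qquad\beta=(n+\tfrac12)\alpha,\qquad T=\{-n<x_1<n+1\},
\]
so that $|\beta-\pi|\le\alpha/2$. If $D_2+m\e$ meets $T$, then $-n\le m\le n+1$. For these $m$, we have $\alpha/2\le|m-\frac12|\alpha\le\beta<2\pi-\alpha/2$, and hence
\begin{equation}\label{eq:cm}
c_m\le\kappa .
\end{equation}
Next, let $y\in\Pi$ and $z=U_t(y)$. We have $\Re z\ge0$, $\cos\beta<0$ and $|\sin\beta|\le\sin(\alpha/2)$. By quasiperiodicity,
\begin{equation}\label{eq:ends}
\begin{aligned}
\max\{g(y-n\e),\,g(y+(n+1)\e)\}&=\cos\beta\,\Re z+|\sin\beta|\,|\Im z|\\
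&\le\kappa\Re z+\sin(\alpha/2)\,|\Im z|=\max\{g(y),\,g(y+\e)\}.
\end{aligned}
\end{equation}

Suppose that $g_*:=\sup_{\overline T}g\ge\kappa$. Since $\kappa>0$ and $g$ decays, the supremum is attained. By \eqref{eq:ends}, it is attained in $T$, necessarily outside $\overline A$. By \eqref{eq:cm}, the non-negative function $g_*-g$ satisfies $(-\Delta+t)(g_*-g)\ge0$ in $T\setminus\overline A$. By the strong maximum principle \cite[Theorem 8.19]{GT}, the set $\{g=g_*\}$ is open in $T$. It is also closed, so $g=g_*$ on $T$. This contradicts the decay of $g$.

Thus $g<\kappa$ on $T$. For $x\in\overline{D_2}$, both $x$ and $x+\e$ lie in $T$. The inequalities $g(x)<\kappa$ and $g(x+\e)<\kappa$ say precisely that $\Re\big(e^{\mp\iu\alpha/2}(1-U_t(x))\big)>0$.
\end{proof}

\subsection{Pairing the two sectors}

Comparison with $V_2^\alpha$ gives $E(U_t)+t\int_{D_2}|1-U_t|^2\le E(V_2^\alpha)$. Any weak limit of $U_t$ as $t\to\infty$ therefore equals $1$ on $D_2$ and has energy at most $E(V_2^\alpha)$. Hence $U_t\rightharpoonup V_2^\alpha$.

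Test \eqref{eq:Ut} with $e^{-\iu k\alpha/2}V_1^\alpha-W\in H_A$ and with $V_2^\alpha$. Since $E(W,U_t)=0$, we obtain
\[
-e^{\iu k\alpha/2}C_{12}^\alpha=\lim_{t\to\infty}\int_{D_2}\overline Wf_t,\qquad
C_{22}^\alpha=\lim_{t\to\infty}\int_{D_2}f_t .
\]
By Lemmas~\ref{lem:geo}, \ref{lem:w} and~\ref{lem:charge}, on $D_2$ we have
\[
\Re(\overline Wf_t)=w_+\Re(e^{-\iu\alpha/2}f_t)+w_-\Re(e^{\iu\alpha/2}f_t)\ge2\kappa w_0\Re f_t\ge0 .
\]
Thus $\Re(e^{\iu k\alpha/2}C_{12}^\alpha)\le0$.

Suppose that equality holds. Since $\Re z\ge\sin(\alpha/2)|z|$ on $\K$, we get $\int_{D_2}w_0|f_t|\to0$. Then \eqref{eq:Ut} gives $E(\phi,V_2^\alpha)=0$ for all $\phi\in C_c^\infty(\Omega)$. So $V_2^\alpha$ is harmonic in $\Omega$, contrary to Lemma~\ref{lem:geo}. This proves the strict inequalities in (i) and (ii).

Finally, if $k=1$ and $d>\ell/2$, then $\overline{D_2}\subset\Omega$, and the same estimates give
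\[
-\Re(e^{\iu\alpha/2}C_{12}^\alpha)\ge2\kappa\Big(\min_{\overline{D_2}}w_0\Big)C_{22}^\alpha .
\]
As $C_{22}^\alpha=C_{11}^\alpha$, the proof of Lemma~\ref{lem:half} is complete.\qed

\section{Proof of Lemma~\ref{lem:edge}}\label{app:edge}

We return to the original coordinates and take $\alpha=\pi$, so that $C^\pi$ and $G=G^\pi$ are real. The argument is modelled on the classical proof that a contraction does not increase capacity, in which an equilibrium measure is transported and energies are compared \cite{Landkof}.

\medskip\noindent\textbf{Step 1: monotonicity of the kernel.}
The function $G(s,x')$ is even in $s$ and satisfies $G(s+1,x')=-G(s,x')$. Consider
\[
-\p_1G(x)=\sum_{m\in\Z}\frac{(-1)^m(x_1-m)}{4\pi|x-m\e|^3}.
\]
It is harmonic in $0<x_1<1$, tends to zero at infinity, and vanishes on the two boundary planes away from $0$ and $\e$. Near each of these poles, it is the sum of a positive singular term and a smooth function vanishing on the plane. By the maximum principle,
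\begin{equation}\label{eq:mono}
\p_1G<0\qquad\text{for }0<x_1<1 .
\end{equation}

\medskip\noindent\textbf{Step 2: signs of the charges.}
For $\varepsilon=\pm1$, Section~\ref{sec:layer} provides a real density $\sigma_\varepsilon\in L^2(\p D)$ with $u_\varepsilon:=V_1^\pi+\varepsilon V_2^\pi=\Sl^\pi[\sigma_\varepsilon]$. Let $\phi\ge0$ be smooth and supported near $\overline{D_1}$, and extend it antiperiodically. For $s>0$, truncating $u_\varepsilon+s\phi$ to $[-1,1]$ restores the values of $u_\varepsilon$ on $D$, preserves antiperiodicity and does not increase the energy. Hence $E(u_\varepsilon+s\phi)\ge E(u_\varepsilon)$, and \eqref{eq:jump} gives $\int_{\p D_1}\phi\,\sigma_\varepsilon\ge0$.

Thus $\sigma_\varepsilon\ge0$ on $\p D_1$, and in the same way $\varepsilon\sigma_\varepsilon\ge0$ on $\p D_2$. By \eqref{eq:jump} and \eqref{eq:var},
\begin{equation}\label{eq:mass}
\int_{\p D_j}|\sigma_\varepsilon|\dx S=C_{11}^\pi+\varepsilon C_{12}^\pi\ge\pi^2|D_1|,\qquad j=1,2 .
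\end{equation}

\medskip\noindent\textbf{Step 3: reflection of the charges.}
For real densities, put
\[
[\sigma,\tau]=E(\Sl^\pi[\sigma],\Sl^\pi[\tau])=\int_{\p D}\int_{\p D}G(y-x)\sigma(x)\tau(y)\dx S(y)\dx S(x).
\]
This form is non-negative, and $[\sigma_\varepsilon,\sigma_\varepsilon]=2C_{11}^\pi+2\varepsilon C_{12}^\pi$. Define $\tau=\sigma_\varepsilon\circ R_1$ on $\p D_1$ and $\tau=-\sigma_\varepsilon\circ R_2$ on $\p D_2$. Then
\[
[\sigma_{-\varepsilon},\tau]=\int_{\p D_1}\tau-\varepsilon\int_{\p D_2}\tau=[\sigma_\varepsilon,\sigma_\varepsilon].
\]
Expanding $[\sigma_{-\varepsilon}-\tau,\sigma_{-\varepsilon}-\tau]\ge0$, we find $-4\varepsilon C_{12}^\pi\ge[\sigma_\varepsilon,\sigma_\varepsilon]-[\tau,\tau]$. On the right, the self-interactions of each resonator cancel, because $G$ is even in $x_1$. Using Step 2, we are left with
\begin{equation}\label{eq:refl}
-2\varepsilon C_{12}^\pi\ge\varepsilon\int_{\p D_1}\int_{\p D_2}\Gamma(x,y)\,|\sigma_\varepsilon(x)|\,|\sigma_\varepsilon(y)|\dx S(y)\dx S(x),
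\end{equation}
where $\Gamma(x,y)=G(y-x)+G(R_2y-R_1x)$. Put $r=|y_1-x_1-d|$, so that $r\le\ell<d'$. The first coordinates of $y-x$ and $R_2y-R_1x$ are $d+r$ and $d-r$, in some order. Therefore
\[
\Gamma(x,y)=G(|d-r|,y'-x')-G(d'-r,y'-x').
\]

\medskip\noindent\textbf{Step 4: conclusion.}
If $d=d'$, then $\Gamma=0$, and \eqref{eq:refl} with both signs gives $C_{12}^\pi=0$. If $d>d'$, then $0<d'-r<d-r<1$, so $\Gamma<0$ by \eqref{eq:mono}. Taking $\varepsilon=-1$ and using \eqref{eq:mass} gives $C_{12}^\pi>0$.

If $d<d'$, then
\[
(d'-r)-|d-r|=\min\{d'-d,\,1-2r\}\ge0,
\]
because $r\le\ell\le\frac12$. Hence $\Gamma\ge0$, with strict inequality when $r<\frac12$. In particular, $\Gamma(x,y)>0$ whenever $y$ lies in the open slab $|y_1-d/2|<\ell/2$. The density $\sigma_1$ does not vanish almost everywhere on the part of $\p D_2$ in this slab. Otherwise $u_1$ would be harmonic in the slab outside $\overline A$, contrary to Lemma~\ref{lem:geo}. Taking $\varepsilon=1$ in \eqref{eq:refl} and using \eqref{eq:mass} gives $C_{12}^\pi<0$.

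Lastly, let $\ell<\frac12$ and let $d$ be near $\frac12$. Then $d-r$ and $d'-r$ stay in a compact subinterval of $(0,1)$, and $y'-x'$ is bounded. By \eqref{eq:mono}, $|\Gamma|\ge c|d-d'|$. The quantitative bound now follows from \eqref{eq:refl} and \eqref{eq:mass}.\qed

\section{Proof of Lemma~\ref{lem:red}}\label{app:red}

By compactness, it suffices to work near one admissible value $d_0$. Choose diffeomorphisms $\Phi_d$ of $Y$, smooth in $d$, which equal the identity outside a fixed compact set and which translate a neighbourhood of each resonator from its position at $d_0$ to its position at $d$. With $h$ as in the proof of Lemma~\ref{lem:origin}, the map
\[
u\mapsto e^{-\iu\alpha h(x_1)}\,u\circ\Phi_d
\]
identifies $H^\alpha$ with the fixed space $H$ of periodic functions in $H^1(Y)$. On the resonators it acts only by translation. The forms $E(u)$ and $\int_Y|u|^2$ become bounded forms on $H$ that depend smoothly on $\alpha\in(0,2\pi)$ and on $d$. We keep the same notation for them.

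Let $X:H^1(D)\to H$ be a bounded linear extension operator, and put $\eta=\sqrt\delta$. Every element of $H$ can be written uniquely as
\[
u=X(v+\eta z_1)+z_0,
\]
where $v\in\C^2$ is regarded as a piecewise constant function, $z_1\in H^1(D)$ has mean zero on each $D_j$, and $z_0\in H$ vanishes on $D$. For $\omega^2=\delta\lambda$, formula \eqref{eq:Q} becomes
\[
\delta^{-1}Q_\omega(u)=E(u)-\eta^2\lambda\int_Y|u|^2+(1-\eta^2)\Big(\int_D|\nabla z_1|^2-\lambda\int_D|v+\eta z_1|^2\Big).
\]
As a form in $(v,z_0,z_1)$, the right-hand side is smooth in $(\alpha,d,\lambda,\eta)$ up to $\eta=0$. There it equals
\[
E(Xv+z_0)+\int_D|\nabla z_1|^2-\lambda|D_1|\,|v|^2 .
\]
On the subspace $v=0$, this limit is uniformly coercive, by \eqref{eq:poincare} and Poincar\'e's inequality on $D_j$. The same is then true for small $\eta$.

For each $v$, the form therefore has a unique minimizer $(z_0,z_1)$, which is linear in $v$ and smooth in the parameters. Define $M$ by setting $v^*Mv$ equal to the minimum. The kernel of the full form consists exactly of the minimizers with $Mv=0$. Since $u=v+\eta z_1$ on $D$, this proves (i). At $\eta=0$, formula \eqref{eq:var} gives $M=C^\alpha-\lambda|D_1|\,\mathrm{Id}$. Smoothness of $M$ then proves (ii), as well as the smoothness of $C^\alpha$.

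For $\delta>0$, we have
\[
v^*Mv=\min\{\delta^{-1}Q_\omega(u):u\in H^\alpha\text{ has mean }v_j\text{ on }D_j,\ j=1,2\}.
\]
So $M$ does not depend on the choices made above, and it inherits the symmetries of $Q_\omega$. The map $\Theta$ changes the means $(v_1,v_2)$ to $(\overline{v_2},\overline{v_1})$, so $M_{11}=M_{22}$. At $\alpha=\pi$, complex conjugation is a symmetry, so $M$ is real. If also $d=\frac12$, then $R_1D_2=D_2-\e$. The map $u\mapsto u\circ R_1$ then preserves $H^\pi$ and $Q_\omega$, and it changes the means to $(v_1,-v_2)$. Hence $M_{12}=0$, which proves (iii).\qed

\end{appendices}
\end{document}
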